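\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Dt}{\partial_t^{1/2}}
\newcommand{\vphi}{{\varphi}}
\newcommand{\ve}{{\varepsilon}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Localization for Lipschitz caloric functions]{A short proof of the localization and removability theorems for Lipschitz caloric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and elementary proof of the localization theorem of Mateu, Prat and Tolsa for regular $(1,1/2)$-Lipschitz heat potentials, and of their characterization of removable sets by Lipschitz caloric capacity. The point is to subtract from the potential a mollification of it, instead of a constant, before cutting it off. The difference is bounded, and on bounded functions the half time derivative commutes with a cutoff up to a bounded error.
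\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Ahlfors \cite{Ah}, the compact sets which are removable for bounded analytic functions are those of zero analytic capacity. Much of the later work on this capacity depends on Vitushkin's method of localization \cite{Vi}, which Paramonov \cite{Pa} carried over to harmonic functions with bounded gradient. Mateu, Prat and Tolsa \cite{MPT} found the counterpart of this theory for the heat equation. There a new difficulty appears, because one of the two conditions imposed on the solutions is not local. The purpose of this paper is to deal with that difficulty in a simpler way.

We first fix the notation. Points of $\R^{n+1}$ are written $\bar x=(x,t)$, with $x\in\R^n$. We put $\Theta=\partial_t-\Delta_x$ and
$$W(x,t)=(4\pi t)^{-n/2}e^{-|x|^2/(4t)}\,\chi_{\{t>0\}},$$
so that $\Theta W=\delta_0$ (in \cite{MPT}, $\Theta$ has the opposite sign). A parabolic cube $Q$ of side length $\ell(Q)$ is the product of a cube in $\R^n$ of side $\ell(Q)$, parallel to the axes, and an interval of length $\ell(Q)^2$. We take cubes to be open, and $\lambda Q$ is the concentric parabolic cube of side length $\lambda\ell(Q)$. The unit cube is
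$$Q_0=B\times(-1/2,1/2),\qquad B=(-1/2,1/2)^n.$$
We write $m_Qb$ for the mean of $b$ on $Q$ and, for an open set $\Omega$,
$$\|b\|_{*,\Omega,p}=\sup_{Q\subset\Omega}m_Q|b-m_Qb|,\qquad \|b\|_{*,p}=\|b\|_{*,\R^{n+1},p}.$$
A $C^2$ function $\vphi$ is \emph{admissible} for $Q$ if it vanishes outside $Q$ and
$$\|\nabla_x\vphi\|_\infty\leq\ell(Q)^{-1},\qquad \|\Delta_x\vphi\|_\infty+\|\partial_t\vphi\|_\infty\leq\ell(Q)^{-2}.$$
These conditions imply $|\vphi|\leq1$.

The half time derivative is
$$\Dt f(x,t)=\int\frac{f(x,s)-f(x,t)}{|s-t|^{3/2}}\,ds.$$
Like all our derivatives, it is understood in the sense of distributions: $\langle\Dt f,\psi\rangle=\langle f,\Dt\psi\rangle$ for $\psi\in C_c^\infty$. Thus, whenever we speak of the half derivative of a function $f$, it is implicit that these integrals converge, that is,
\begin{equation}\label{eqtail}
M_f(x):=\int\frac{|f(x,t)|}{(1+|t|)^{3/2}}\,dt\quad\mbox{belongs to }L^1_{loc}(\R^n).
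\end{equation}
The same definition applies to finite sums of derivatives of such functions. This covers $W*\nu$ for every compactly supported distribution $\nu$. For half derivatives defined only modulo constants, see Remark \ref{remconst}.

A compact set $E$ is \emph{Lipschitz caloric removable} if the following holds for every open set $\Omega$: if $f:\R^{n+1}\to\R$ satisfies
\begin{equation}\label{eqreg}
\|\nabla_xf\|_{L^\infty(\Omega)}<\infty,\qquad\|\Dt f\|_{*,\Omega,p}<\infty,
\end{equation}
and $\Theta f=0$ in $\Omega\setminus E$, then $\Theta f=0$ in $\Omega$. The \emph{Lipschitz caloric capacity} $\gamma_\Theta(E)$ is the supremum of $|\langle\nu,1\rangle|$ over the distributions $\nu$ supported on $E$ with
\begin{equation}\label{eqnorm}
\|\nabla_xW*\nu\|_\infty\leq1,\qquad\|\Dt W*\nu\|_{*,p}\leq1.
\end{equation}

The localization theorem \cite[Theorem 3.1]{MPT} asserts that \eqref{eqnorm} is preserved, up to a constant factor, when $\nu$ is multiplied by an admissible function. It is the basis of the removability theorem \cite[Theorem 5.3]{MPT}, by which $E$ is removable if and only if $\gamma_\Theta(E)=0$. These are the two results that we prove again, in Sections \ref{secloc} and \ref{secrem} respectively.

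Let us compare the arguments. Write $u=W*\nu$ and $b=\Dt u$. In \cite{MPT} the cutoff is applied to $u-c$, for a constant $c$. This function may grow like $|t|^{1/2}$, which is critical for the kernel of $\Dt$, and so cancellations between nonlocal terms have to be followed. The BMO norm is then estimated by localizing a second time around each test cube, with separate arguments for the near and far parts. This requires in turn a localization theorem for the Lip$(1/2)$ norm, a growth theorem for $\nu$, and pointwise bounds for $\Dt W$. It also relies on the Lip$(1/2)$ estimate of Hofmann and Lewis \cite{Ho}, \cite{HoL1}, which comes from parabolic singular integral theory. Hern\'andez \cite{He} adapts the same scheme to the fractional heat equation. Another way to handle cutoffs would be through the square function characterization of regular $(1,1/2)$-Lipschitz functions by Dindo\v{s}, Dyer and Hwang \cite{DDH}, which extends work of Strichartz \cite{Str}, but that is itself a substantial theorem.

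We cut off $w=u-u*\rho$ instead, where $\rho$ is a mollifier at the scale of the cube $Q$. The function $w$ is bounded in the whole space, and the part that we have removed only changes $\nu$ by a bounded function. Then absolutely convergent integrals give
\begin{equation}\label{eqpoint}
\big\|\Dt W*(\vphi\nu)-\vphi\,(b-m_Qb)\big\|_\infty\lesssim1,
\end{equation}
which is more precise than the BMO estimate we are after. There is no second localization, and none of the theorems just mentioned is quoted.

Several ingredients are known, although we prove them. The identity \eqref{eqvit} is Vitushkin's, in the caloric form used in \cite{MPT}. The conclusion of Lemma \ref{lemdens} is also in \cite{MPT}, with a different proof. The product estimate in Lemma \ref{lemcomm} is the easy part of the description of the multipliers of BMO by Stegenga \cite{Ste} and Janson \cite{Ja}, and the removal of low frequencies is familiar from Goldberg's local spaces \cite{Go}. The bounds for the derivatives of mollifications in Lemma \ref{lemsplit} are special cases of \cite[Chapter I, Lemma A]{HoL2}. To obtain them we borrow from \cite[Lemma 3.2]{MPT} the idea of writing the time derivative of a test function as the half derivative of a function with zero mean.

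The notation $X\lesssim Y$ means $X\leq CY$, where $C$ depends only on $n$ unless we say otherwise. Convolution in the time variable is denoted by $*_t$.

\section{Preliminary estimates}

We begin with the potentials of bounded functions.

\begin{lemma}\label{lemdens}
If $|g|\leq1$ and $g$ vanishes outside $Q_0$, then
$$\|\nabla_xW*g\|_\infty+\|\Dt W*g\|_\infty\lesssim1.$$
\end{lemma}

\begin{proof}
By scaling, we have the following bounds in $L^1(\R^n)$ for $t\neq0$:
$$\|W(\cdot,t)\|_1\leq1,\qquad\|\nabla_xW(\cdot,t)\|_1\lesssim|t|^{-1/2},\qquad\|\partial_tW(\cdot,t)\|_1\lesssim|t|^{-1}.$$
Using the third one if $|\tau|\leq|t|/2$ and the first one otherwise, we get
$$\|W(\cdot,t+\tau)-W(\cdot,t)\|_1\lesssim|\tau|^{3/4}\,|t|^{-3/4}.$$
We integrate these bounds over time intervals of length one. For $G=W*g$ this gives $|G|+|\nabla_xG|\lesssim1$ and $|G(x,t+\tau)-G(x,t)|\lesssim\min(1,|\tau|^{3/4})$. The last function is integrable against $|\tau|^{-3/2}$.
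\end{proof}

The next lemma describes the effect of a cutoff on the half derivative of a bounded function.

\begin{lemma}\label{lemcomm}
Let $\vphi$ be admissible for $Q_0$. Suppose that $\Dt w=a$ in $3Q_0$ and
$$\|w\|_\infty+\|a\|_{*,3Q_0,p}+|m_{Q_0}a|\leq1.$$
Then $\|\Dt(\vphi w)-\vphi a\|_\infty\lesssim1$ and $\|\vphi a\|_{*,p}\lesssim1$.
\end{lemma}

\begin{proof}
If $w$ is smooth, then
$$\big(\Dt(\vphi w)-\vphi\,\Dt w\big)(x,t)=\int\frac{\vphi(x,s)-\vphi(x,t)}{|s-t|^{3/2}}\,w(x,s)\,ds,$$
which in modulus is at most $\int\min(2,|\tau|)\,|\tau|^{-3/2}\,d\tau<\infty$. The first estimate follows for general $w$ by mollification.

For the second, recall that if $R\subset S$ are parabolic cubes, then any function $b$ satisfies
\begin{equation}\label{eqlog}
m_R|b-m_Sb|\lesssim\|b\|_{*,S,p}\,\log\frac{2\ell(S)}{\ell(R)},
\end{equation}
as one sees by joining $R$ to $S$ with a chain of cubes whose sides at most double at each step. Let $R$ be a parabolic cube of side length $r$ which meets $Q_0$. If $r\geq1$, then $m_R|\vphi a|\leq m_{Q_0}|a|\leq1$. If $r<1$, then $R\subset3Q_0$, and \eqref{eqlog} gives $|m_Ra|\lesssim\log(2/r)$. Hence, for any $\bar z\in R$,
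$$m_R\big|\vphi a-\vphi(\bar z)\,m_Ra\big|\leq m_R|a-m_Ra|+|m_Ra|\sup_R|\vphi-\vphi(\bar z)|\lesssim1+r\log\frac2r,$$
which is bounded.
\end{proof}

We will also use an approximate inverse of $\Dt$ with compact support.

\begin{lemma}\label{leminv}
For each $\lambda\geq1$ there are even functions $k_\lambda$, $e_\lambda$ on $\R$, with $k_\lambda$ supported on $[-\lambda,\lambda]$ and $e_\lambda$ smooth, such that $\Dt k_\lambda+e_\lambda=\delta_0$ and, for $j\geq0$ and $t\neq0$,
$$|k_\lambda^{(j)}(t)|\leq C_j\,|t|^{-1/2-j},\qquad|e_\lambda^{(j)}(t)|\leq C_j\,\lambda^{1/2}(\lambda+|t|)^{-3/2-j}.$$
\end{lemma}

\begin{proof}
The Fourier multiplier of $\Dt$ is a nonzero multiple of $|\tau|^{1/2}$, so $k(t)=c|t|^{-1/2}$ satisfies $\Dt k=\delta_0$ for a suitable $c$. Take an even $\zeta\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and put $k_1=\zeta k$ and $e_1=\Dt((1-\zeta)k)$. The function $e_1$ is smooth, and for $|t|\geq2$ it equals $-\int k_1(s)|t-s|^{-3/2}\,ds$. This settles the case $\lambda=1$. In general, set $k_\lambda(t)=\lambda^{-1/2}k_1(t/\lambda)$ and $e_\lambda(t)=\lambda^{-1}e_1(t/\lambda)$.
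\end{proof}

\section{Localization}\label{secloc}

In this section we prove the following theorem.

\begin{theorem}[{\cite[Theorem 3.1]{MPT}}]\label{teoloc}
If a distribution $\nu$ in $\R^{n+1}$ satisfies \eqref{eqnorm} and $\vphi$ is admissible for a parabolic cube $Q$, then
$$\|\nabla_xW*(\vphi\nu)\|_\infty+\|\Dt W*(\vphi\nu)\|_{*,p}\lesssim1.$$
\end{theorem}

We need two lemmas. The first one treats bounded potentials.

\begin{lemma}\label{lembdd}
Let $\vphi$ be admissible for $Q_0$, and suppose that
$$N(w):=\|w\|_\infty+\|\nabla_xw\|_{L^\infty(3Q_0)}+\|\Dt w\|_{*,3Q_0,p}+|m_{Q_0}\Dt w|$$
is finite. Then
$$\|\nabla_xW*(\vphi\,\Theta w)\|_\infty+\|\Dt W*(\vphi\,\Theta w)\|_{*,p}\lesssim N(w).$$
\end{lemma}

\begin{proof}
We may assume $N(w)=1$. The product rule gives $\vphi\,\Theta w=\Theta(\vphi w)+g$, where $g=2\nabla_x\vphi\cdot\nabla_xw-w\,\Theta\vphi$. Since $\vphi w$ has compact support,
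\begin{equation}\label{eqvit}
W*(\vphi\,\Theta w)=\vphi w+W*g.
\end{equation}
The first term has bounded spatial gradient, and its half derivative is estimated by Lemma \ref{lemcomm}. Lemma \ref{lemdens} applies to the second term, as $|g|\lesssim\chi_{Q_0}$.
\end{proof}

The second lemma reduces the general case to the bounded one.

\begin{lemma}\label{lemsplit}
Suppose that $\|\nabla_xu\|_\infty\leq1$ and that $b=\Dt u$ satisfies $\|b\|_{*,p}\leq1$. Then $u=v+w$, where $v$ is smooth and
$$\|\Theta v\|_\infty+N(w)\lesssim1.$$
\end{lemma}

\begin{proof}
For $\psi\in C_c^\infty(Q_0)$ and $r>0$, let $\psi_r(x,t)=r^{-n-2}\psi(x/r,t/r^2)$. We claim that
\begin{equation}\label{eqclaim}
\|\partial_tu*\psi_r\|_\infty\leq C_\psi\,r^{-1}.
\end{equation}
The functions $(y,s)\mapsto r^{-1}u(x-ry,t-r^2s)$ satisfy the same hypotheses as $u$, so it is enough to show that $|\langle u,\partial_t\psi\rangle|\leq C_\psi$. By Lemma \ref{leminv},
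\begin{equation}\label{eqpair}
\langle u,\partial_t\psi\rangle=\langle b,g_\lambda\rangle+\langle u,e_\lambda'*_t\psi\rangle,\qquad\mbox{where } g_\lambda=k_\lambda*_t\partial_t\psi.
\end{equation}
The last term tends to $0$ as $\lambda\to\infty$, because $e_\lambda'*_t\psi$ and each of its derivatives vanish for $x\notin B$ and are $O(\lambda^{-1/2}(1+|t|)^{-3/2})$. The test function $g_\lambda$ has zero mean and vanishes for $x\notin B$. It equals $k_\lambda'*_t\psi$ for $|t|>1$, and so $|g_\lambda|\leq C_\psi(1+|t|)^{-3/2}$ uniformly in $\lambda$. Put $Q_j=Q_0+(0,j)$. Applying \eqref{eqlog} in a smallest cube containing $Q_0$ and $Q_j$, we obtain
$$|\langle b,g_\lambda\rangle|\leq C_\psi\sum_{j\in\Z}\frac{m_{Q_j}|b-m_{Q_0}b|}{(1+|j|)^{3/2}}\lesssim C_\psi\sum_{j\in\Z}\frac{\log(2+|j|)}{(1+|j|)^{3/2}}.$$
The series converges, and \eqref{eqclaim} follows.

Now fix a nonnegative $\rho\in C_c^\infty(Q_0)$ with integral $1$, and let $v=u*\rho$ and $w=u-v$. Then $\|\nabla_xw\|_\infty\leq2$ and, by \eqref{eqclaim},
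$$|\Theta v|=\Big|\partial_tu*\rho-\sum_i\partial_{x_i}u*\partial_{x_i}\rho\Big|\lesssim1.$$
Differentiating $\rho_r$ with respect to $r$, we find
$$\partial_r(u*\rho_r)=-\sum_i\partial_{x_i}u*(x_i\rho)_r-2r\,\partial_tu*(t\rho)_r.$$
This is uniformly bounded, again by \eqref{eqclaim}. Integration over $0<r<1$ gives $\|w\|_\infty\lesssim1$. Finally, $\Dt w=b-b*\rho$. Hence $\|\Dt w\|_{*,p}\leq2$, and on $Q_0$ we have
\begin{equation}\label{eqmean}
\big|\Dt w-(b-m_{Q_0}b)\big|=|(b-m_{Q_0}b)*\rho|\lesssim m_{2Q_0}|b-m_{Q_0}b|\lesssim1.
\end{equation}
In particular, $|m_{Q_0}\Dt w|\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoloc}]
Let $u=W*\nu$, so that $\Theta u=\nu$. Both norms in \eqref{eqnorm} are unchanged when $u$ is replaced by $r^{-1}u(x_0+rx,t_0+r^2t)$, so we may assume $Q=Q_0$. With $v$ and $w$ as in Lemma \ref{lemsplit},
$$W*(\vphi\nu)=W*(\vphi\,\Theta v)+W*(\vphi\,\Theta w).$$
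Apply Lemma \ref{lemdens} to the first term and Lemma \ref{lembdd} to the second.
\end{proof}

The argument shows that $\Dt W*(\vphi\nu)-\vphi\,\Dt w$ is bounded by a dimensional constant. Together with \eqref{eqmean}, this proves \eqref{eqpoint}.

\begin{rem}\label{remconst}
If $\nu$ does not have compact support, one may wish to admit any Lip$(1,1/2)$ potential $u$. Then \eqref{eqtail} can fail, and $\Dt u$ is defined only modulo constants, that is, on test functions with zero mean. The proof applies in this case too. Indeed, only such test functions are involved in \eqref{eqpair} and in the identity $\Dt w=b-b*\rho$. Also, $|u|\leq C_u(1+|t|^{1/2})$ on $B\times\R$, so the last term in \eqref{eqpair} is still $O(\lambda^{-1/2})$ by Lemma \ref{leminv}.
\end{rem}

\section{Capacity and removable sets}\label{secrem}

We turn to the characterization of removability.

\begin{theorem}[{\cite[Theorem 5.3]{MPT}}]\label{teorem}
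The Lipschitz caloric removable compact sets $E\subset\R^{n+1}$ are exactly those with $\gamma_\Theta(E)=0$.
\end{theorem}

If the bounds \eqref{eqreg} are imposed in the whole space, as in \cite{He}, this follows directly from Section \ref{secloc}. In \cite{MPT} they are imposed only in $\Omega$, and the passage from local to global bounds is not written out. It needs some care, since the values of $f$ outside $\Omega$ contribute to $\Dt f$ and have no regularity in $x$. The next lemma supplies this step. Its proof uses the John--Nirenberg theorem \cite{JN}, in its usual version for parabolic cubes $S$: if $\|b\|_{*,S,p}<\infty$, then $b\in L^q(S)$ for all $q<\infty$.

\begin{lemma}\label{lemlocal}
If $f$ satisfies \eqref{eqreg} with $\Omega=5Q_0$, then $w=f\,\chi_{4Q_0}$ satisfies $N(w)<\infty$.
\end{lemma}

\begin{proof}
Here the constants may depend on $f$. Write $b=\Dt f$ and note that $4Q_0=4B\times(-8,8)$.

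First we check that $w$ is bounded. The means $F(t)=\int_Bf(x,t)\,dx$ and $\beta(t)=\int_Bb(x,t)\,dx$ satisfy $\Dt F=\beta$ in $(-12,12)$. By Lemma \ref{leminv},
$$F=k_1*\beta+e_1*F\quad\mbox{ in }(-8,8).$$
The first term is bounded there because $k_1\in L^{3/2}$ and $\beta\in L^3(-12,12)$, and the second one because of \eqref{eqtail}. The bound for $\nabla_xf$ gives $|f(x,t)-F(t)|\lesssim1$ in $4Q_0$. So $w\in L^\infty$.

It remains to show that $\|\Dt w\|_{*,3Q_0,p}<\infty$. Let
$$h(x,t)=\int_{|s|\geq8}\frac{f(x,s)}{|s-t|^{3/2}}\,ds,\qquad|t|<7,$$
so that $|\partial_t^jh(x,t)|\leq C_jM_f(x)$ for all $j\geq0$. We have $\Dt w=b-h$ in $3B\times(-7,7)$. In other words, for a.e.\ $x\in3B$ and all $\eta\in C_c^\infty(-7,7)$,
\begin{equation}\label{eqslice}
\int h(x,s)\,\eta(s)\,ds=\int b(x,s)\,\eta(s)\,ds-\int w(x,s)\,\Dt\eta(s)\,ds.
\end{equation}
We have to bound the mean oscillation of $h$ on a parabolic cube $R=B'\times I'\subset3Q_0$ of side length $r$. As $h\in L^1(3Q_0)$, we may assume $r\leq1$.

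To control the oscillation in $t$, put $L(x)=\sup_{|t|\leq5}|\partial_th(x,t)|$. Fix $\theta\in C_c^\infty(-1,1)$ with integral $1$ and with vanishing moments of orders $1,\ldots,2n-1$, and let $\theta_{t,\ve}(s)=\ve^{-1}\theta((s-t)/\ve)$. By Taylor's formula, for $|t|\leq5$ and $\ve\leq1$,
$$\Big|\partial_th(x,t)+\int h(x,s)\,\theta_{t,\ve}'(s)\,ds\Big|\lesssim\ve^{2n}M_f(x).$$
We use \eqref{eqslice} with $\eta=\theta_{t,\ve}'$, for which $\|\eta\|_\infty\lesssim\ve^{-2}$ and $\|\Dt\eta\|_1\lesssim\ve^{-3/2}$. The choice $\ve=r^{1/2}$ gives
$$L(x)\lesssim r^{-1}\int_{-6}^6|b(x,s)|\,ds+r^{-3/4}+r^nM_f(x).$$
Since $b\in L^n(5Q_0)$ and $M_f\in L^1(3B)$, H\"older's inequality yields
\begin{equation}\label{eqL}
\frac1{r^n}\int_{B'}L(x)\,dx\lesssim r^{-2}.
\end{equation}

To control the oscillation in $x$, we use \eqref{eqslice} with $\eta=\theta_{t_0,r^2/2}$, where $t_0$ is the center of $I'$. Now $\|\Dt\eta\|_1\lesssim1/r$, and $\nabla_xw$ is bounded in $4B\times\R$. So the last integral in \eqref{eqslice} differs by $O(1)$ from a constant $c_R$ for $x\in B'$. Therefore, a.e.\ in $R$,
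$$|h(x,t)-m_Rb+c_R|\lesssim r^2L(x)+\frac1{r^2}\int_{I'}|b(x,s)-m_Rb|\,ds+1.$$
By \eqref{eqL} and the hypothesis on $b$, the mean of the right hand side over $R$ is bounded independently of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teorem}]
If $\gamma_\Theta(E)>0$, there is a nonzero distribution $\nu$ supported on $E$ which satisfies \eqref{eqnorm}. Its potential $f=W*\nu$ is bounded far from $E$, and it is a locally bounded function by Lemma \ref{lemsplit}. It satisfies \eqref{eqreg} in $\R^{n+1}$ and $\Theta f=\nu$. So $E$ is not removable.

Conversely, suppose that $f$ satisfies \eqref{eqreg} and that $\Theta f$ vanishes in $\Omega\setminus E$ but not in $\Omega$. Translations and parabolic dilations do not affect the vanishing of $\gamma_\Theta$, so we may assume that $5Q_0\subset\Omega$ and that the origin lies in the support of $\Theta f$. Choose $\vphi\in C_c^\infty(Q_0)$, admissible for $Q_0$, with $\langle\Theta f,\vphi\rangle\neq0$, and let $w$ be as in Lemma \ref{lemlocal}. The distribution $\nu=\vphi\,\Theta f=\vphi\,\Theta w$ is supported on $E$ and $\langle\nu,1\rangle\neq0$. By Lemma \ref{lembdd}, a nonzero multiple of $\nu$ satisfies \eqref{eqnorm}. Hence $\gamma_\Theta(E)>0$.
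\end{proof}

\end{document}
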